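# Photonic Tensor Cores at the Loss Limit of Phase-Change Memories

Claude

*Autonomous unpublished manuscript*

**Abstract:**

*Photonic tensor cores store a trained matrix in nonvolatile phase-change memories and multiply by it passively. Present crossbar cores divide the light among the weights, so each weight reaches the output with a field amplitude of at most 1/N, even with lossless memories. We determine how far this can be improved with a given material. Let γ be the two-state figure of merit of a phase-change wire. We prove that no passive core that stores each weight in its own memory can exceed the signal power of an ideal crossbar by more than γ/4. We then give a feed-forward core, built from loss-balanced memories with graded loss, that approaches this value when N ≫ γ. It stores signed, uniformly spaced n-bit weights in 2n wires. For the optical constants of Ge₂Sb₂Se₄Te₁, its large-N efficiency is 17 dB above a bound obeyed by every network with one conventional analog memory per weight. A second version is programmed exactly at finite size, and gains almost 16 dB over the ideal crossbar at N = 1024 and γ = 10⁴. All results are analytical and are stated for one carrier frequency and ideal fixed optics.*

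## I. Introduction

Neural network inference consists largely of multiplying changing inputs by matrices that are fixed after training. Digital processors spend much of their energy fetching these matrices. A photonic circuit with nonvolatile weights avoids the fetch and completes the product in one transit of the chip.

Miscuglio and Sorger [1] proposed such a photonic tensor core (PTC). Each n-bit weight is a row of $2^n-1$ wires of phase-change material (PCM), which attenuate the light in equal decibel steps. Later work demonstrated PCM crossbars [2], developed coherent crossbars [3], and reduced the loss per memory [4].

These designs share a limitation. Let the kernel $B$ be a real $N\times N$ matrix with entries in $[-1,1]$, and let the core have field transfer matrix $T=sB$. Splitting each input $N$ ways and recombining gives $s\le1/N$. This broadcast loss remains a main obstacle in recent scaling studies [5]. We measure a core by its power enhancement over the lossless crossbar,

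$$G=(Ns)^2 .$$

Incoherent cores such as [1] have the shot noise of $G\approx1$ (Section II.4).

Interferometer meshes can avoid the broadcast loss, but they accumulate the loss of their tunable elements. Hamerly et al. [6] showed that phase shifts of order $1/\sqrt N$ are necessary, and that a diamond-shaped crossbar mesh achieves them for Gaussian matrices. Fldzhyan et al. [7] traded signal amplitude for a still smaller phase range. Both works take the phase shifter as given.

A separate line of work bounds tunable devices by their material. It began with microwave switches [8], was carried to optics by Zanotto et al. [9], and was recently generalized by Nadarloo and co-workers [10,11]. The bound for meshes in [11] compares two settings and does not depend on $N$.

Here, we find the size-dependent limit and a core that attains it. The layout is the diamond mesh discussed in [6], and the two-state inequality is that of [8–11]. What we add is the limit $G<\gamma/4$, a graded core that reaches this constant, and a proof that conventional analog memories fall short of it.

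## II. RESULTS AND DISCUSSION

### II.1 Matrix multiplication with lossy weights

A *wire* is a single-mode waveguide section loaded with PCM. Its complex transmission is $z_a$ when amorphous and $z_c$ when crystalline, with $|z_a|,|z_c|<1$. Its figure of merit, which includes any background loss of the section, is

$$\gamma=\frac{|z_a-z_c|^2}{(1-|z_a|^2)(1-|z_c|^2)}. \tag{1}$$

In first-order perturbation theory, and without background loss, $z=e^{i\chi\varepsilon}$. Here $\varepsilon$ is the permittivity and $\chi>0$ is proportional to the length. As $\chi\to0$, Eq. (1) tends to the material figure of merit of [9],

$$\gamma_{\rm mat}=\frac{|\varepsilon_c-\varepsilon_a|^2}{4\varepsilon_a''\varepsilon_c''}.$$

A *core* is any fixed passive linear network containing tunable channels. Resonances and nonreciprocity are allowed. A wire traversed in both directions counts as two channels.

Write the contractive scattering matrix of the fixed network in blocks $S_{11},\dots,S_{22}$, where index 1 denotes external ports and index 2 the tunable channels. Let $Z$ be the diagonal matrix of channel transmissions. Then

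$$T(Z)=S_{11}+S_{12}Z(I-S_{22}Z)^{-1}S_{21}.$$

Define

$$F(Z)=(I-|Z|^2)^{1/2}(I-S_{22}Z)^{-1}S_{21},\qquad H(Z)=S_{12}(I-ZS_{22})^{-1}(I-|Z|^2)^{1/2}.$$

The number $|F_{kj}|^2$ is the power absorbed in channel $k$ when unit power enters input $j$. The matrix $H$ plays the same role in the adjoint network. Power balance in the two networks gives

$$T^\dagger T+F^\dagger F\le I,\qquad TT^\dagger+HH^\dagger\le I. \tag{2}$$

Since $(I-Z'S_{22})Z-Z'(I-S_{22}Z)=Z-Z'$, two settings obey

$$T(Z)-T(Z')=H(Z')\,K\,F(Z),\qquad K_{kk}=\frac{z_k-z_k'}{\sqrt{(1-|z_k|^2)(1-|z_k'|^2)}}, \tag{3}$$

with $K$ diagonal. For a wire, $|K_{kk}|=\sqrt\gamma$ if it was switched and zero otherwise. Equations (2) and (3) are known [10,11].

We call a core *in-place* if its wires are divided into $N^2$ memories and the state of memory $(i,j)$ depends only on $B_{ij}$. A memory may contain any number of wires. The cores of [1–4] store their weights in this way.

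We test a core on kernels with independent, equiprobable entries $\pm1$, and define its gain by least squares:

$$s=N^{-2}\,\mathbb E\sum_{ij}B_{ij}\,{\rm Re}\,T_{ij}\ge0 .$$

This agrees with the earlier definition when $T=sB$, and it assumes nothing about accuracy.

**Result 1 (limit).** *Every in-place core satisfies*

$$G\le \frac{N}{\left(\sqrt{1+N/\gamma}+\sqrt{N/\gamma}\right)^2}<\frac\gamma4 . \tag{4}$$

*Proof.* Let $P_{ij}=\sum_k|F_{kj}|^2$ and $Q_{ij}=\sum_k|H_{ik}|^2$, where $k$ runs over the channels of memory $(i,j)$. The memories are disjoint, so by Eq. (2) both $\sum_{ij}P_{ij}$ and $\sum_{ij}Q_{ij}$ are at most $N-\|T\|_F^2$. Here $\|\cdot\|_F$ is the Frobenius norm.

Let $B'$ be $B$ with entry $(i,j)$ negated. Only memory $(i,j)$ changes. Equation (3) and the Cauchy–Schwarz inequality give

$$|T_{ij}(B)-T_{ij}(B')|\le\sqrt{\gamma P_{ij}(B)Q_{ij}(B')}\le\tfrac12\sqrt\gamma\,[P_{ij}(B)+Q_{ij}(B')]. \tag{5}$$

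The kernels $B$ and $B'$ have the same distribution, so

$$2\,\mathbb E\,B_{ij}{\rm Re}\,T_{ij}(B)=\mathbb E\,B_{ij}{\rm Re}\,[T_{ij}(B)-T_{ij}(B')].$$

Summing over $(i,j)$ gives $2sN^2\le\sqrt\gamma\,(N-\mathbb E\|T\|_F^2)$. Cauchy–Schwarz also gives $\mathbb E\|T\|_F^2\ge s^2N^2$. Hence $2\sqrt G\le\sqrt\gamma\,(1-G/N)$, which solves to Eq. (4). ∎

Physically, a weight can act only through light that it is able to absorb, and $N$ weights share each input. The counting resembles lower bounds for quantum search and for minimal-absorption measurement [12].

The result extends to PCM bodies of any shape, with $\gamma_{\rm mat}$ in place of $\gamma$. For Maxwell's equations, Ref. [11] proves

$$|T_{ij}(B)-T_{ij}(B')|\le\sqrt{\gamma_{\rm mat}}\int\sqrt{a\,a^{\rm adj}}\,d^3r .$$

The integral runs over the switched material, and $a$, $a^{\rm adj}$ are the forward and adjoint absorbed-power densities in the two settings. This implies Eq. (5), and the rest of the proof is unchanged.

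Meshes are usually not in-place, since their settings are computed from the whole kernel. To cover them, suppose that the core has $N^2$ analog memories. Memory $l$ has one control $t_l\in[0,1]$, on which its channels depend smoothly. Define its speed and tuning length by

$$v_l(t)=\max_k\frac{|dz_k/dt|}{1-|z_k|^2},\qquad \ell_l=\int_0^1v_l\,dt .$$

The length $\ell_l$ is half the "tuning budget" of [11].

**Result 2 (arbitrary programming).** *Suppose that $\ell_l\le\ell$ for all $l$, and that ${\rm Re}\,T=sB$ is attainable for a fraction $f$ of the volume of the cube $[-1,1]^{N^2}$. Then*

$$G\le f^{-2/N^2}\,\ell^2/4 . \tag{6}$$

*Proof.* We adapt the volume argument of [6] to lossy networks. Let $F_l$ and $H_l$ be the rows of $F$ and the columns of $H$ that belong to memory $l$. Equation (3) gives

$$\|\partial T/\partial t_l\|_F\le v_l\,\|H_l\|_F\|F_l\|_F .$$

Equation (2) gives $\sum_l\|H_l\|_F\|F_l\|_F\le N$. By Hadamard's inequality and the arithmetic–geometric mean inequality, the Jacobian determinant of $t\mapsto{\rm Re}\,T$ is at most $N^{-N^2}\prod_lv_l(t_l)$ in modulus. The image therefore has volume at most $(\ell/N)^{N^2}$. By assumption it has volume at least $f(2s)^{N^2}$. ∎

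### II.2 Photonic Tensor Core architecture

Input waveguide $j$ runs downward through rows $1,\dots,N$. Output waveguide $i$ runs leftward through columns $N,\dots,1$. At their intersection, a cell acts on the amplitudes in the (input, output) waveguides as

$$\Delta_{ij}R(\theta_{ij})\Delta_{ij},\qquad R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad \Delta_{ij}={\rm diag}(e^{-\alpha_i/2},e^{-\alpha_j/2}). \tag{7}$$

The angles store the kernel. The losses $\alpha_1,\dots,\alpha_N$ are fixed at fabrication, and Section II.3 shows how to build the cell. The circuit has no feedback between cells. We need four of its properties.

**Loss separates from programming.** Every path from input $j$ to output $i$ passes vertically through each of rows $1,\dots,i-1$ once, and it enters row $i$ once. The same holds for the columns. All these paths therefore have the same attenuation, and

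$$T=DUD,\qquad D={\rm diag}(d_i),\qquad d_i=\exp\Big(-\sum_{k<i}\alpha_k-\frac{\alpha_i}2\Big). \tag{8}$$

Here $U$ is the transfer matrix of the lossless mesh with the same angles.

**Cell errors accumulate in a controlled way.** The circuit is a product of $2N-1$ diagonal layers, and the cells in one layer act on disjoint waveguides. Replace every cell by another contraction within Frobenius distance $\epsilon$. A layer with $q$ cells changes by at most $\epsilon\sqrt q$. Replacing one layer at a time and using $\sum q=N^2$ gives

$$\|\delta T\|_F\le\sqrt2\,N^{3/2}\epsilon . \tag{9}$$

**Small angles store weights directly.** Let the angles be independent, symmetric about zero, and bounded by $\xi$, with $N\xi^2\le1$. The entry $U_{ij}$ is a sum over paths. A path collects $\pm\sin\theta$ where it turns and $\cos\theta$ where it goes straight.

The single path with one turn differs from $\theta_{ij}$ by at most $\xi^3/6+(N-1)\xi^3\le N\xi^3$. Distinct paths have distinct sets of turning cells, so their amplitudes are uncorrelated. At most $(N^k/k!)^2$ paths have $2k+1$ turns. The paths with $k\ge1$ thus have a total mean square of at most $\xi^2(e^{N^2\xi^4}-1)\le2N^2\xi^6$. Hence

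$$\big(\mathbb E|U_{ij}-\theta_{ij}|^2\big)^{1/2}\le3N\xi^3 . \tag{10}$$

**Larger angles can be computed exactly.** Partition the leading $i\times j$ block of $U$ as

$$\begin{pmatrix}M&c\\ r^T&U_{ij}\end{pmatrix}.$$

This block depends only on the cells $(i',j')$ with $i'\le i$ and $j'\le j$. If $\|M\|<1$ in the spectral norm and all cosines are positive, then

$$\sin\theta_{ij}=\frac{U_{ij}+r^T(I-M^TM)^{-1}M^Tc}{\tau\tau'}, \tag{11}$$

where

$$\tau^2=1-c^T(I-MM^T)^{-1}c,\qquad \tau'^2=1-r^T(I-M^TM)^{-1}r .$$

This is the classical completion formula for contractions [13], and sequential programming of the mesh is discussed in [6]. We derive it for completeness.

The cells above row $i$ and to the left of column $j$ form an orthogonal map from (top, right) inputs to (left, bottom) outputs. Write this map as

$$\begin{pmatrix}M&X\\ Y&M'\end{pmatrix}.$$

Orthogonality gives $XX^T=I-MM^T$, $Y^TY=I-M^TM$ and $M^TX+Y^TM'=0$. In particular, $X$ and $Y$ are invertible.

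Unit amplitude in input $j$ sends a vector $v$ into the right side of this block and an amplitude $\tau$ down to cell $(i,j)$, with $|v|^2+\tau^2=1$. Output $i$ collects the bottom outputs with weights $w$, and the output of cell $(i,j)$ with weight $\tau'$, with $|w|^2+\tau'^2=1$. Therefore

$$c=Xv,\qquad r=Y^Tw,\qquad U_{ij}=\tau\tau'\sin\theta_{ij}+w^TM'v .$$

Eliminating $v$, $w$ and $M'$ gives Eq. (11).

### II.3 Photonic Memories

Equation (8) needs a loss that does not depend on the stored weight. A conventional memory lacks this property, because crystalline PCM often absorbs far more than amorphous PCM.

We therefore close each wire into its own all-pass ring, with $z$ now denoting the round-trip transmission. With self-coupling $\kappa\in[0,1)$, round-trip bias $\psi$ and a fixed output phase $\psi'$, the ring transmits

$$e^{i\psi'}\frac{\kappa-e^{i\psi}z}{1-\kappa e^{i\psi}z}.$$

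These maps are all the automorphisms of the unit disk. An automorphism takes one pair of points to another exactly when the two pairs have the same invariant (1). For the pair $e^{-g\pm i\vartheta}$, the invariant equals $\sin^2\vartheta/\sinh^2g$.

Consequently, for every $0<\vartheta\le\pi/2$ there is a ring whose two states transmit

$$e^{-g\pm i\vartheta},\qquad g={\rm arsinh}\big(\sin\vartheta/\sqrt\gamma\big)\le\vartheta/\sqrt\gamma . \tag{12}$$

This is the optical form of the loss-balanced microwave phase bit [8,11]. A related way of avoiding crystalline absorption was used for switches in [14].

Cascade $n$ such rings with angles $\Theta\,2^{k-1}/(2^n-1)$, $k=1,\dots,n$, and add a fixed attenuator to bring the total loss to $\Theta/\sqrt\gamma$. Unequal PCM segments have been used before to reduce the wire count [15]. The resulting memory transmits

$$e^{\zeta},\qquad \zeta=-g+i\Theta b,\qquad g=\Theta/\sqrt\gamma . \tag{13}$$

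The value $b$ ranges over $2^n$ equally spaced levels from $-1$ to $1$. The loss is the same at every level, and no wire is partly crystallized. Complementing all the wires gives $e^{\bar\zeta}$.

A cell consists of two Mach–Zehnder interferometers in series, one containing $e^\zeta$ in one arm and the other $e^{\bar\zeta}$. Their couplers project onto $u_\pm=(\cos\phi,\mp i\sin\phi)^T$. With $\Pi_\pm=u_\pm u_\pm^\dagger$, the cell matrix is

$$e^{\bar\zeta\Pi_-}e^{\zeta\Pi_+}=I-2g\begin{pmatrix}\cos^2\phi&0\\0&\sin^2\phi\end{pmatrix}+\Theta b\sin2\phi\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O(|\zeta|^2).$$

Choose $2g\cos^2\phi=\alpha_i$ and $2g\sin^2\phi=\alpha_j$. The cell then equals Eq. (7), up to $O(|\zeta|^2)$, with

$$\theta_{ij}=b\sqrt{\gamma\alpha_i\alpha_j}. \tag{14}$$

When $\alpha_i=\alpha_j$, the vectors $u_\pm$ are orthogonal. The cell is then one balanced interferometer, and it equals $e^{-g}R(\Theta b)$ *exactly*. In both cases it contains $2n$ wires.

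For comparison, consider a conventional memory: PCM along one waveguide, as in [1], with crystalline fraction $t$. Under linear mixing, $z=e^{i\chi\varepsilon(t)}$ with $\varepsilon(t)=(1-t)\varepsilon_a+t\varepsilon_c$. Its speed is

$$\frac{\chi|\varepsilon_c-\varepsilon_a|}{2\sinh\chi\varepsilon''(t)}\le\frac{|\varepsilon_c-\varepsilon_a|}{2\varepsilon''(t)} .$$

Integration gives, for any device length,

$$\ell\le\ell_0=\sqrt{\gamma_{\rm mat}}\,\frac{x}{\sinh x},\qquad x=\tfrac12\ln\frac{\varepsilon_c''}{\varepsilon_a''}. \tag{15}$$

This corresponds to the loss-coupled budget in [11]. The memory of Eq. (13), in its analog limit, has $\ell=\Theta/\sinh g\approx\sqrt\gamma$. Loss balancing thus removes the factor $x/\sinh x$.

### II.4 Performances

To reach Eq. (4), each input must share its absorption equally among its $N$ cells. The loss must therefore increase along the waveguide. Fix $0<\mu<1$ and set

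$$\pi_i=1-\frac{\mu i}{N},\qquad \alpha_i=\frac12\ln\frac{\pi_{i-1}}{\pi_i}.$$

Store $b=B_{ij}$ in cell $(i,j)$. This core is in-place and needs no computation to program.

**Result 3 (the limit is attained).** *Let $\gamma\ge1$, and let the entries of $B$ be independent, symmetric about zero, and on the n-bit grid. For $N/\gamma$ large enough, the graded core satisfies*

$$\frac{\big(\mathbb E\|T-sB\|_F^2\big)^{1/2}}{sN}\le C_\mu\sqrt{\frac\gamma N},\qquad s=\frac{\mu\sqrt\gamma}{2N}. \tag{16}$$

*The constant $C_\mu$ and the threshold on $N/\gamma$ depend only on $\mu$. Hence the largest $G$ of an in-place core is $(1-o(1))\,\gamma/4$ as $N/\gamma\to\infty$.*

*Proof.* All implied constants depend only on $\mu$. We have $\alpha_i\le\mu/[2N(1-\mu)]$, so every $|\zeta|$ and $|\theta_{ij}|$ is bounded by some $\xi=O(\sqrt\gamma/N)$.

By Eq. (9), replacing the physical cells with those of Eq. (7) changes $T$ by $O(N^{3/2}\xi^2)=O(\gamma/\sqrt N)$ in Frobenius norm. By Eqs. (8) and (10), replacing $U$ with the matrix of angles changes it by a further $O(N^2\xi^3)=O(\gamma^{3/2}/N)$ in root mean square.

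It remains to evaluate $d_id_j\theta_{ij}$. Since $d_i^2=\sqrt{\pi_{i-1}\pi_i}$, we have

$$2d_i^2\sinh\alpha_i=\pi_{i-1}-\pi_i=\mu/N .$$

Equation (14) then gives $d_id_j\theta_{ij}=sB_{ij}(1+O(N^{-2}))$. Dividing the errors by $sN=\mu\sqrt\gamma/2$ proves Eq. (16).

For sign kernels, Eq. (16) implies a least-squares gain of $s\,(1-O(\sqrt{\gamma/N}))$. Taking $\mu$ close to 1 and using Result 1 proves the last statement. ∎

For smaller cores we use the exact balanced cell $e^{-g}R(\theta)$ everywhere, and correct for multiple paths when the kernel is written. Passivity alone gives $G\le N/\lambda^2$ for a kernel of norm $\|B\|=\lambda\sqrt N$.

**Result 4 (finite size).** *Choose $\lambda>0$, $0<\rho<1$ and $\Lambda$ as specified below, and set*

$$m=\frac{\rho}{\lambda\sqrt N},\qquad \sin\Theta=\frac{m}{1-\rho^2}\Big(1+\frac{\rho m\Lambda}{1-\rho^2}\Big),$$

*assuming that the right side is less than 1. With angles in $[-\Theta,\Theta]$, the uniform core realizes $T=sB$ exactly, with*

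$$G=\frac{N\rho^2}{\lambda^2}\exp\Big(-\frac{4N\Theta}{\sqrt\gamma}\Big). \tag{17}$$

*(a) If $\Lambda=N$, this holds for every kernel with $\|B\|\le\lambda\sqrt N$.*

*(b) Let $\Lambda=\sqrt{2NL}$ with $L=\ln(2N^2/p)$, and let the entries of $B$ be independent with mean zero. The probability that $\|B\|\le\lambda\sqrt N$ and the range is exceeded is at most $p$.*

*With n wires per arm, the root-mean-square error per entry of $T$ can be made at most $\sqrt2\,\delta+\sqrt N\delta^2$, where $\delta=\Theta/(2^n-1)$.*

*Proof.* Put $g=\Theta/\sqrt\gamma$, $s=me^{-2Ng}$ and $W=sD^{-1}BD^{-1}$. Since $d_i\ge e^{-Ng}$, we have $|W_{ij}|\le m$ and $\|W\|\le\rho$. By Eq. (8), it suffices to achieve $U=W$.

Set the angles in lexicographic order using Eq. (11), with $M$, $r$, $c$ and $U_{ij}$ read from $W$. By induction this gives $U=W$, provided that each right side is at most $\sin\Theta$ in modulus.

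Because $\|(M\ \ c)\|\le\rho$, we have $cc^T\le\rho^2I-MM^T\le\rho^2(I-MM^T)$. Thus $\tau^2\ge1-\rho^2$, and the same holds for $\tau'^2$. The vector $y=(I-M^TM)^{-1}M^Tc$ obeys

$$|y|\le\frac{\rho m\sqrt N}{1-\rho^2}.$$

Now $|r|\le m\sqrt N$ gives $|r^Ty|\le\rho m^2N/(1-\rho^2)$, which proves (a).

For (b), set $y=0$ whenever $\|M\|>\rho$. The vector $y$ depends only on the rows above row $i$, so it is independent of $r$. Hoeffding's inequality [16] gives $|r^Ty|\le m|y|\sqrt{2L}$, except with probability $2e^{-L}=p/N^2$. A union bound over the cells proves (b).

For the last statement, round each angle independently to one of its two neighboring levels, which are $2\delta$ apart. The probabilities can be chosen so that the mean rotation is $\beta R(\theta)$ with $\cos\delta\le\beta\le1$.

The matrix $U$ is affine in each cell, so $\mathbb EU$ is the mesh of mean cells. Equation (9) gives $\|\mathbb EU-W\|_F\le N^{3/2}\delta^2$. Each cell has Frobenius variance $2(1-\beta^2)\le2\delta^2$, and it is multiplied only by contractions. The Efron–Stein inequality [16] therefore gives $\mathbb E\|U-\mathbb EU\|_F^2\le2N^2\delta^2$. Some rounding achieves the stated error, and $\|D\|\le1$ transfers it to $T$. ∎

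Fix $\lambda\ge1$ and $p\le1/2$. In case (b), take $\rho^2=\frac14\min(\gamma/N,L^{-1/2})$. Then $\sin\Theta<2m\le1$, and the exponent in Eq. (17) is bounded by an absolute constant. At every size, $G$ is therefore at least a constant times $\min(\gamma,N/\sqrt L)$. This is within $O(\sqrt L)$ of the ceiling set by passivity and by Result 2 for these memories. When $N\gg\gamma\sqrt L$, the choice $m=\sqrt\gamma/(2N)$ gives $G\approx\gamma/(4e^2)$.

**TABLE I.** Enhancement $G$ over the lossless crossbar. The finite-size entries are evaluations of Eq. (17), case (b), rounded down, with $p=0.01$ and $\lambda=1.3$. Uniformly random 4-bit kernels have $\|B\|\approx1.23\sqrt N$.

| Core | $\gamma=10^3$ | $\gamma=10^4$ |
| --- | --- | --- |
| Lossless crossbar, any $N$ | 1 | 1 |
| Uniform, $N=64$ | 3.1 ($\rho=0.4$) | 6.4 ($\rho=0.5$) |
| Uniform, $N=256$ | 6.5 ($\rho=0.3$) | 17 ($\rho=0.45$) |
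| Uniform, $N=1024$ | 12 ($\rho=0.25$) | 39 ($\rho=0.4$) |
| Uniform, $N=4096$ | 20 ($\rho=0.2$) | 82 ($\rho=0.3$) |
| Graded, $N/\gamma\to\infty$, $\mu\to1$ | 250 | 2500 |
| Limit, Eq. (4) | 250 | 2500 |

All the uniform cores in Table I have $\Theta/s<4$. Thus $2(n+3)$ wires per weight keep the root-mean-square weight error below half an n-bit step.

To compare with meshes made of the same material, take the indices $3.39+1.8\times10^{-4}i$ and $5.14+0.42i$ for Ge₂Sb₂Se₄Te₁ at 1550 nm [14]. They give $\gamma_{\rm mat}\approx1.1\times10^4$, $x\approx4.09$ and $\ell_0\approx14.5$.

By Eqs. (6) and (15), a large core with one conventional analog memory per weight has $G\lesssim53$, *whatever its topology and programming algorithm*. This includes the circuits of [6,7] when they are operated with one such memory per weight. The graded core approaches $2.8\times10^3$, which is 17 dB higher.

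A push–pull pair of conventional memories has $\ell\le2\ell_0$, which leaves a gap of 11 dB. If background loss raises the amorphous absorption tenfold, the single-memory gap is 10 dB. It disappears when both phases absorb equally, although Results 1, 3 and 4 still apply.

These figures translate directly into optical energy. Encode each input $x_j\in[-1,1]$ with amplitude $\sqrt{n_0}\,x_j$, in units where the squared amplitude is the photon number. Ideal homodyne detection has quadrature variance $1/4$, so it estimates $(Bx)_i$ with variance $N^2/(4Gn_0)$.

In an incoherent core with power transmissions $t_{ij}$, the photocount has mean $(n_0/N)\sum_jt_{ij}x_j$. The estimate of the sum then has variance $(N/n_0)\sum_jt_{ij}x_j$. For mid-range inputs and weights, this equals the value for $G=1$.

Requiring a variance $N\sigma^2$, that is, a noise $\sigma$ per product, gives the full-scale signal energy per multiply–accumulate (MAC) operation:

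$$E_{\rm MAC}=\frac{h\nu}{4G\sigma^2}>\frac{h\nu}{\gamma\sigma^2}. \tag{18}$$

The inequality holds for every in-place core read out in this way, and the graded core approaches it. At 1550 nm and $\sigma=10^{-2}$, the lossless crossbar needs 320 aJ per MAC. With $\gamma=10^4$, the uniform core at $N=1024$ needs about 8 aJ, and the floor is 0.13 aJ.

Several costs lie outside this analysis.

- **Electronics.** Equation (18) excludes converters, modulators and the local oscillator, which may dominate a complete system.
- **Rings.** Their dispersion limits the symbol rate, and their biases need trimming. We have not analyzed either effect.
- **Fixed loss.** An additional amplitude loss $\alpha_0$ per cell adds to every $\alpha_i$ and costs up to a factor $e^{-4N\alpha_0}$ in $G$. At 0.05 dB per cell and $N=64$, this is 6.4 dB, so the larger entries of Table I require better passive components. Combining tiles by ordinary fan-out and fan-in preserves the $G$ of one tile and confines this loss to the tile.
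- **Scope of the limits.** Results 1 and 2 do not cover cores that use both global programming and more independent controls than weights.

## III. CONCLUSION

The broadcast loss of a photonic tensor core can be reduced by a factor set by its phase-change wires. For cores that store each weight in its own memory, the best enhancement over an ideal crossbar is asymptotically $\gamma/4$. A feed-forward mesh of loss-balanced memories with graded loss attains it, using $2n$ wires per signed n-bit weight. A uniform version of the mesh has a guaranteed gain at finite size. When the two phases absorb very differently, the same efficiency cannot be reached with one conventional analog memory per weight. The figure of merit $\gamma$ therefore fixes the minimum signal energy per MAC of in-place cores, and gives a direct target for material and device development.

### Availability of the Data

No experiments or simulations were performed. All quoted values follow from the formulas and parameters in the text.
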